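\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Wh}{\mathrm{Wh,c}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\rrank}{rrank}
\DeclareMathOperator{\ord}{ord}
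\DeclareMathOperator{\Cons}{Cons}

\title{The exact range of the Weil-étale special value formula for constructible sheaves in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a variety of dimension $d$ over $\FF_q$. A.~Morin has expressed the special values at integers $n\leq 0$ of the non-commutative $L$-functions of constructible sheaves on $X$ through Weil-étale cohomology, assuming finite generation or resolution of singularities. We determine the exact range of such a formula. It holds unconditionally for $n\leq 0$ and, with a correcting factor of Milne's type, for $n>d$. It also holds at algebraic points $t=q^{-s}$ in the two corresponding $p$-adic regions. For $1\leq n\leq d$ and every $X$, no finitely generated cohomology theory of constructible sheaves gives such a formula, whichever geometric correcting factor is allowed. The proof of this rests on a recurrence property of Artin--Schreier twists.
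\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Let $X$ be a variety of dimension $d$ over a field $k=\FF_q$ of characteristic $p$. For $X$ smooth and projective, and under a semi-simplicity hypothesis, Milne \cite{Mi} wrote the leading coefficient of the zeta function at $t=q^{-n}$ as an Euler characteristic times a power of $q$. This power is known as Milne's correcting factor. It depends only on $X_{\ol k}$, and it is trivial for $n\leq 0$. Lichtenbaum \cite{Li} and Geisser \cite{G1} recast the formula in terms of Weil-étale cohomology, and Geisser \cite{G2} used the eh-topology to state it for all varieties and all $n$. See \cite{Hy} for recent work without semi-simplicity.

A.~Morin \cite{Mo}, building on work of Burns and Kakde, introduced coefficients. For an order $R$ in a semi-simple $\QQ$-algebra and an $R$-constructible complex $F$, he proves an equivariant special value formula at each $n\leq 0$. He assumes either that the Weil-étale groups are finitely generated or that resolution of singularities holds. He leaves aside the positive twists, where the analysis at $p$ breaks down, and he raises the question of a formula at other points $t=x$. One would like the formula for every $F$ and every $n\in\ZZ$, with a correcting factor when $n>0$.

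\subsection{Results}

\paragraph{Aim of the article} We find all the integers $n$ for which such a formula exists. They are those with $n\leq0$ or $n>d$.

\paragraph{The special value theorem} Put $A=R\otimes\QQ$, and let $\cO$ be the maximal order of the centre $Z(A)$. The geometric Frobenius $\phi$ acts on the eh-cohomology with compact support of $F$ on $X_{\ol k}$. To a point $x=a/b$ we attach the fibre of $b-a\phi$. For $x=q^{-n}$ we write $R\Gamma_{\Wh}(X,F(n))$ for this complex; if $n\leq0$ it is the Weil-eh complex of \cite{Mo}. Let $\varepsilon_X(F,T)$ be the monomial to which $L_X(F,T)$ is asymptotic at $T=\infty$.

\begin{introthm}[see Theorem \ref{thm:main}]\label{A}
Let $F$ be an $R$-constructible complex on $X$, and let $n\leq0$ or $n>d$. Then $R\Gamma_{\Wh}(X,F(n))$ is perfect over $R$, and
\[
\ord_{t=q^{-n}}L_X(F,T)=\sum_i(-1)^i\, i\,\rrank_A H^i_{\Wh}(X,F(n))_\QQ .
\]
Its refined Euler characteristic satisfies, modulo $\cO^\times$,
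\[
L_X^*(F,q^{-n})\equiv
\begin{cases}
\chi_X(F(n))^{-1}& \text{if }n\leq 0,\\
\varepsilon_X(F,q^{-n})\,\chi_X(F(n))^{-1}& \text{if }n>d.
\end{cases}
\]
\end{introthm}

The identity holds in the finer group $K_0(R,A)$ if $n\leq 0$, if $R$ is hereditary at $p$, or if $q^{n-d}$ exceeds a bound depending only on $R$ and $p$. The theorem extends to every point $x\in Z(A)^\times$ lying in $R\otimes\ZZ_{(p)}$, in particular to all non-zero integers, and to the points of large $p$-adic absolute value. For $n\leq0$ it is the theorem of \cite{Mo} without its hypotheses. Their removal is a standard use of alterations, which we include because the other points require it.

\paragraph{The optimality theorem} Our main result is that this range cannot be enlarged, even for $R=\ZZ$ and even if the cohomology is redefined at will. A \emph{finite cohomology theory} on $X$ is a cohomological functor $H^*$ on $\ZZ$-constructible complexes such that each $\bigoplus_iH^i(F)$ is finitely generated. We ask for the formula
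\[
|L_X(F,x)|=c(F)\prod_i\#H^i(F)^{(-1)^i}
\]
only when the groups are finite; see Definition \ref{def:computes}. The correcting factor $c(F)$ is called \emph{geometric} if, like Milne's, it depends only on the restriction of $F$ to $X_{\ol k}$.

\begin{introthm}[see Theorem \ref{thm:optimal}]\label{B}
Let $X$ be any variety of dimension $d\geq1$.
\begin{enumerate}
\item Let $n\in\ZZ$. Some finite cohomology theory on $X$ computes special values at $q^{-n}$ with a geometric correcting factor if and only if $n\leq0$ or $n>d$.
\item Let $x\in\QQ^\times$. Some finite cohomology theory on $X$ computes special values at $x$ without correcting factor if and only if $x\in\ZZ_{(p)}$.
\end{enumerate}
\end{introthm}

Thus the formula hoped for above is false for each $n$ with $1\leq n\leq d$, on every $X$. The theorem concerns theories with long exact sequences and finitely generated groups. It does not affect the formulas for constant coefficients, those which use Néron models \cite{GS}, or those for the $L$-function of the dual of a constructible sheaf \cite{Mo2}.

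The closest earlier result is due to Abe and Crew \cite{AC}, who also report an argument of Bhatt. They show that rigid cohomology has no finitely generated integral model with finite étale descent, by comparing Euler characteristics in an Artin--Schreier cover. We share with them the idea of using perfectness over the group ring of a $p$-group. Their obstruction does not apply here, since we assume no comparison with rigid cohomology and work with groups of rank zero. We use Ramsey's theorem to show that a finite theory cannot distinguish a sheaf $p$-adically from all of its Artin--Schreier twists. Outside the closed unit disc, $L$-functions can.

\paragraph{Application to motivic $L$-functions} In \cite[\S8]{Mo}, Artin motives and certain total motives $\bigoplus_ih^i[-i]$ are treated. We obtain the formula for each $h^i$ separately.

\begin{introthm}[see Theorem \ref{thm:motive}]
Let $Y_K$ be a smooth projective variety over a global function field $K$, and let $M$ be a finitely generated projective $R$-module with a discrete action of $G_K$. For all $i$ and all $n\leq0$, the vanishing order formula and the special value formula in $K_0(R,A)$ hold for the $L$-function of $M\otimes h^i(Y_K)$, with a sufficiently large finite set of places omitted.
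\end{introthm}

\subsection{Overview}
Section \ref{sec:background} contains the definitions and the precise statements. In Section \ref{sec:properties} we prove that the Weil-eh complexes are perfect, and in Section \ref{sec:proof} we deduce Theorem \ref{A} by the local method of \cite{Mo}. Section \ref{sec:recurrence} establishes the recurrence property, from which Theorem \ref{B} is derived in Section \ref{sec:optimal}. Section \ref{sec:motives} treats motives.

\section{Background, notations and statement of the theorems}\label{sec:background}

\subsection{Non-commutative $L$-functions}

A variety is a separated scheme of finite type over $k$, and $\ol X=X_{\ol k}$. We fix an embedding $\ol\QQ\subset\ol\QQ_p$ and normalize the valuation $v$ by $v(p)=1$. Quotients and completions of complexes are derived. For a prime $\ell$ we write $R_\ell$, $A_\ell$, $\cO_\ell$ and $F_\ell$ for the $\ell$-adic completions.

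The category $\Cons(X,R)$ consists of the bounded complexes of étale sheaves of $R$-modules of finite Tor-dimension whose cohomology sheaves are constructible with finitely generated stalks. For $F\in\Cons(X,R)$ put
\[
L_X(F,T)=\prod_{y}\Nrd\bigl(1-\phi_yT^{\deg y}\mid F_{\ol y}\otimes\QQ\bigr)^{-1}\in Z(A)[[T]],
\]
where $y$ runs over the closed points. The same product defines $L_X(G,T)$ for an $R_\ell$-constructible complex $G$.

\begin{thm}[Grothendieck for $\ell\neq p$; \cite{EK,Wi} for $\ell=p$; see {\cite[\S4]{Mo}}]\label{thm:trace}
Let $G$ be an $R_\ell$-constructible complex. Then $R\Gamma_c(\ol X,G)$ is perfect over $R_\ell$. Put
\[
\xi(G,T)=\Nrd\bigl(1-\phi T\mid R\Gamma_c(\ol X,G)_\QQ\bigr)^{-1}.
\]
If $\ell\neq p$, then $L_X(G,T)=\xi(G,T)$. If $\ell=p$, then $L_X(G,T)/\xi(G,T)$ is the reduced norm of an element of $K_1(R_p\langle T\rangle)$, where $R_p\langle T\rangle$ is the $p$-adic completion of $R[T]$.
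\end{thm}

In particular $L_X(F,T)$ is rational, and $\varepsilon_X(F,T)=\Nrd(-\phi T\mid R\Gamma_c(\ol X,F_\ell)_\QQ)^{-1}$ for $\ell\neq p$. For $x\in Z(A)^\times$, the vanishing order $r\in\ZZ^{\Spec Z(A)}$ at $x$ is taken componentwise. The special value $L_X^*(F,x)$ is the value of $(1-T/x)^{-r}L_X(F,T)$ at $x$. We normalize the reduced rank of an $A$-module $V$ by $\Nrd(z\mid V)=z^{\rrank_AV}$ for central $z$.

\subsection{Refined Euler characteristics}

We follow the conventions of \cite[\S\S2.3--2.4]{Mo} and \cite{BF}. A perfect complex of $R$-modules with a trivialization of its determinant over $A$ has a class $\chi$ in $K_0(R,A)=\bigoplus_\ell K_0(R_\ell,A_\ell)$. The boundary $\delta_\ell:Z(A_\ell)^\times\to K_0(R_\ell,A_\ell)$ has kernel $\Nrd K_1(R_\ell)$. This is an open subgroup of $\cO_\ell^\times$, equal to $\cO_\ell^\times$ if $R_\ell$ is hereditary. The $\delta_\ell$ combine to $\widehat\delta_R:Z(A)^\times\to K_0(R,A)$. An identity holds \emph{modulo $\cO^\times$} if it holds after extension of scalars to a maximal order.

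\begin{lem}[Burns, see {\cite[\S6]{Mo}}]\label{lem:burns}
Let $\theta$ be an endomorphism of a perfect complex $M$ of $R_\ell$-modules. Suppose that $M_\QQ=V\oplus V'$, where $\theta$ is zero on $V$ and is an automorphism of $V'$. Trivialize the determinant of $\fib(\theta)_\QQ=V\oplus V[-1]$ in the evident way. Then $\chi(\fib(\theta))=\delta_\ell(\Nrd(\theta\mid V'))$.
\end{lem}

\subsection{Weil-eh cohomology at a point and the special value theorem}

Choose a dense open immersion $j:X\to X'$ into a proper variety, and put
\[
C(X,F)=R\Gamma\bigl((\ol{X'})_{\mathrm{eh}},\,j_!F\bigr)\in D(R[\phi]).
\]
Here $j_!F$ is pulled back to Geisser's eh-site \cite{G2} of separated schemes of finite type over $\ol{X'}$. By blow-up descent the result does not depend on $X'$.

\begin{defi}
Let $a,b\in Z(R)\cap A^\times$ and $x=a/b$. Put
\[
R\Gamma_{\Wh}(X,F\{a,b\})=\fib\bigl(b-a\phi\mid C(X,F)\bigr).
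\]
The pair $(a,b)$ is \emph{inner} if $b\in R_p^\times$. It is \emph{outer} if $a\in R_p^\times$ and $q^{-d}b$ lies in the Jacobson radical of $\cO_p$. We write $F(n)$ for $F\{q^{-n},1\}$ if $n\leq0$, and for $F\{1,q^n\}$ if $n>d$.
\end{defi}

For $n=0$ this is the definition of \cite{Mo}. For $n<0$, the map $1-q^{-n}\phi$ is invertible on $C(X,F)\otimes\ZZ_{(p)}$, since it is so modulo $p$ and rationally (Proposition \ref{prop:perfect}). Its fibre is therefore the Weil-étale cohomology of $F\otimes(\ZZ_{(p)}/\ZZ)(n)[-1]$, again as in \cite{Mo}.

We shall see that $\phi$ has finite order on $H^*(C(X,F))_\QQ$. Let $V$ be the graded kernel of $b-a\phi$ on this space. Then $R\Gamma_{\Wh}(X,F\{a,b\})_\QQ=V\oplus V[-1]$. If the complex is perfect, this defines its class $\chi_X(F\{a,b\})\in K_0(R,A)$. For $z\in Z(R)\cap A^\times$, the complex $\fib(z\mid C(X,F))$ will be shown to be perfect. It is rationally acyclic, and we denote its class by $\tau_z(F)$. Note that $\tau_1(F)=0$.

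\begin{thm}\label{thm:main}
Let $F\in\Cons(X,R)$ and let $(a,b)$ be inner or outer. Then $R\Gamma_{\Wh}(X,F\{a,b\})$ is perfect over $R$, and
\[
r:=\ord_{t=x}L_X(F,T)=\sum_i(-1)^i\,i\,\rrank_AH^i_{\Wh}(X,F\{a,b\})_\QQ .
\]
\begin{enumerate}
\item If $(a,b)$ is inner, then
\[
\widehat\delta_R\bigl(b^{-r}L_X^*(F,x)\bigr)=-\chi_X(F\{a,b\})+\tau_b(F).
\]
\item If $(a,b)$ is outer, then $r=0$, and the identity
\[
\widehat\delta_R\bigl(L_X(F,x)/\varepsilon_X(F,x)\bigr)=-\chi_X(F\{a,b\})+\tau_a(F)
\]
holds modulo $\cO^\times$, and in $K_0(R_\ell,A_\ell)$ for all $\ell\neq p$. It holds in $K_0(R,A)$ if
\begin{equation}\label{eq:star}
1+q^{-d}b\,\cO_p\subset\Nrd K_1(R_p).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item If the Weil-étale complex of \cite{Mo} has finitely generated total cohomology, it agrees with the Weil-eh complex, because the two agree modulo every prime. So both cases of the main theorem of \cite{Mo} are contained in part 1.
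\item Let $X$ be smooth projective of pure dimension $d$ and Euler number $e$, and let $n>d$. Then $\varepsilon_X(\ZZ,q^{-n})=\pm q^{(n-d/2)e}$. By Serre duality this is Milne's correcting factor, up to sign.
\item Condition \eqref{eq:star} cannot be omitted. Take $k=\FF_p$, $X=\Aff^1$ and $n=2$. Let $\pi$ be a geometrically connected étale cover of $X$ whose group $G$ is an abelian $p$-group, and put $R=\ZZ[G]$, $F=\pi_*\ZZ$. By the functional equation, $L/\varepsilon$ has component $L(\omega^{-1},p)$ at a character $\omega\neq1$, and $(1-p)^{-1}$ at $\omega=1$. The convergent Euler product $(L(\omega^{-1},p))_\omega$ lies in $\ZZ_p[G]^\times$. The quotient of these two elements is $1+\frac p{\#G}\sum_{g\in G}g$, which is not in $\ZZ_p[G]$ if $\#G>p$.
\end{enumerate}
\end{rmk}

\subsection{Finite cohomology theories and the optimality theorem}

\begin{defi}\label{def:computes}
A \emph{finite cohomology theory} on $X$ is a covariant cohomological functor $H^0$ from the triangulated category $\Cons(X,\ZZ)$ to abelian groups such that, with $H^i(F)=H^0(F[i])$, the group $H^*(F)=\bigoplus_iH^i(F)$ is finitely generated for every $F$.

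Let $c$ be a function from objects of $\Cons(X,\ZZ)$ to positive real numbers. The theory \emph{computes special values at $x\in\QQ^\times$ with correcting factor $c$} if the following hold.
\begin{enumerate}
\item[(S1)] If $x^{-1}$ is an eigenvalue of $\phi$ on $H^*_c(\ol X,F_\ell)_\QQ$ for no prime $\ell\neq p$, then $H^*(F)$ is finite.
\item[(S2)] If $H^*(F)$ is finite, then $L_X(F,x)\neq0,\infty$ and $|L_X(F,x)|=c(F)\prod_i\#H^i(F)^{(-1)^i}$.
\end{enumerate}
The factor $c$ is \emph{geometric} if $c(F)=c(F')$ whenever $F|_{\ol X}\simeq F'|_{\ol X}$.
\end{defi}

We do not require $c$ to be multiplicative, and we require no functoriality in $X$.

\begin{thm}\label{thm:optimal}
Let $d\geq1$ and $x\in\QQ^\times$.
\begin{enumerate}
\item If $v(x)\geq0$, some finite theory on $X$ computes special values at $x$ with $c=1$. If $v(x)<-d\,v(q)$, some finite theory does so with a geometric $c$.
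\item If $v(x)<0$, no finite theory on $X$ computes special values at $x$ with $c=1$.
\item If $v(x)=-n\,v(q)$ for an integer $n$ with $1\leq n\leq d$, no finite theory on $X$ computes special values at $x$ with a geometric $c$.
\end{enumerate}
\end{thm}

For $k=\FF_p$ this decides both questions at every rational point. For larger $k$, we leave open the question with a geometric factor when $-v(x)/v(q)$ is a non-integer between $0$ and $d$.

\section{Properties of Weil-eh cohomology}\label{sec:properties}

\subsection{Alterations and dévissage}

We use the following standard facts about the eh-topology and the h-topology.
\begin{enumerate}
\item[(a)] The inverse image of an étale sheaf $G$ on either site is $U\mapsto\Gamma(U,G|_U)$. If $G$ is torsion and constructible, its étale, eh and h-cohomology agree, by proper cohomological descent (compare \cite[Thm.~3.6]{G2}).
\item[(b)] Cohomology sends abstract blow-up squares to cartesian squares. It commutes with filtered colimits of sheaves, and with the passage to the limit over the finite extensions of $k$.
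\item[(c)] Evaluation on strictly henselian valuation rings gives a conservative family of fibre functors for eh-sheaves. For h-sheaves the same is true of valuation rings with algebraically closed fraction field \cite{GK}. A non-zero reduced quotient of such a ring is of the same kind, so direct image along a closed immersion is exact.
\item[(d)] If $U'\to U$ is finite and surjective and $U$ is normal and connected, then some non-zero multiple of the identity of the free sheaf $\ZZ_{\mathrm h}(U)$ factors through the map $\ZZ_{\mathrm h}(U')\to\ZZ_{\mathrm h}(U)$ \cite[Thm.~3.3.8]{Vo}.
\end{enumerate}
By (a) we have $C(X,F)/m=R\Gamma_c(\ol X,F/m)$ for $m\geq1$. Hence the $\ell$-adic completion of $C(X,F)$ is $R\Gamma_c(\ol X,F_\ell)$, for every prime $\ell$.

\begin{lem}\label{lem:h}
Let $Y$ be a proper variety.
\begin{enumerate}
\item For $G\in\Cons(Y,\ZZ)$ we have $R\Gamma(\ol Y_{\mathrm{eh}},G)=R\Gamma(\ol Y_{\mathrm h},G)$.
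\item If $Y$ is smooth, then $H^i(\ol Y_{\mathrm h},\QQ)=0$ for $i>0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By (a) and (b) it suffices to show that the forgetful functor from h-sheaves of $\QQ$-vector spaces to eh-sheaves is exact. Let $\mathcal G\to\mathcal G'$ be an epimorphism of such h-sheaves. Let $s$ be a section of $\mathcal G'$ over a strictly henselian valuation ring $B$. By (c), $s$ lifts over the absolute integral closure of $B$, hence over a finite $B$-subalgebra of it. This subalgebra is free over $B$, and $B$ is a filtered union of normal algebras of finite type. So $s$ comes from a normal connected scheme $U$ of finite type, and lifts over a finite flat cover of $U$. By (d) it lifts over $U$.

2. This is the usual weight argument. By Verdier's theorem, $H^i(\ol Y_{\mathrm h},\QQ)$ is the colimit of the groups $H^i(H^0(Y_\bullet,\QQ))$ over the h-hypercovers $Y_\bullet$. By \cite{dJ} we may assume that the terms are smooth. Fix $\ell\neq p$ and consider the spectral sequence
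\[
E_1^{m,j}=H^j(Y_m,\QQ_\ell)\Rightarrow H^{m+j}(\ol Y,\QQ_\ell).
\]
Each truncation of $Y_\bullet$ is defined over a finite field, and the row $j$ has weights $\geq j$ \cite{De}. Hence $E_2^{i,0}$ is the weight zero part of $H^i(\ol Y,\QQ_\ell)$, which vanishes for $i>0$.
\end{proof}

Let $\mathcal D_d$ be the thick subcategory of $D(\ZZ[\phi])$ generated by the complexes with finite total cohomology and by the $C(Y,\ZZ)$ with $Y$ smooth projective of dimension $\leq d$.

\begin{lem}[Dévissage]\label{lem:devissage}
For $F\in\Cons(X,\ZZ)$ we have $C(X,F)\in\mathcal D_d$.
\end{lem}

\begin{proof}
We may assume that $X$ is proper and reduced, and compute in the h-topology. We use induction on $d$. By (c), sheaves supported in dimension $<d$ are covered by the induction. So we may assume that $F=j_!G$, where $j:U\to X$ is a smooth irreducible open subscheme and $G$ is locally constant, and we may shrink $U$ freely. By (b) we may replace $X$ by the normalization of the closure of $U$.

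The sheaf $G$ has finite monodromy. By \cite{dJ} there is an alteration $Y\to X$, with $Y$ smooth projective, which makes $G$ constant. Let $Y\to X_1\to X$ be its Stein factorization, and shrink $U$ so that $Y\to X_1$ is an isomorphism over $U$. Then $C(X_1,F)=C(Y,F)$ by (b). This complex lies in $\mathcal D_d$, because $F|_Y$ is the kernel of a surjection from a constant sheaf to a sheaf supported in dimension $<d$.

By (d), multiplication by some $m\geq1$ on $C(X,F)$ factors through $C(X_1,F)$. Also $C(X,F)/m$ has finite total cohomology. In the quotient by $\mathcal D_d$, multiplication by $m$ on $C(X,F)$ is thus both zero and invertible. Hence $C(X,F)\in\mathcal D_d$.
\end{proof}

\subsection{Perfectness}

\begin{prop}\label{prop:perfect}
Let $F\in\Cons(X,R)$ and $C=C(X,F)$.
\begin{enumerate}
\item The space $H^*(C)_\QQ$ is finite-dimensional, and $\phi$ has finite order on it.
\item If $\alpha$ is an eigenvalue of $\phi$ on $H^*_c(\ol X,F_\ell)_\QQ$, then $\alpha$ and $q^d/\alpha$ are algebraic integers.
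\item If $(a,b)$ is inner or outer, then $\fib(b-a\phi\mid C)$ is perfect over $R$. So is $\fib(z\mid C)$ for $z\in Z(R)\cap A^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be smooth projective of dimension $\leq d$. By Lemma \ref{lem:h}, the cohomology of $C(Y,\ZZ)$ is $H^0(\ol Y,\ZZ)$ in degree $0$, zero in degree $1$, and $H^i(\ol Y,\QQ/\ZZ)$ in degree $i+1$ for $i\geq1$. We recall three facts.
\begin{itemize}
\item The characteristic polynomial of $\phi$ on $H^i(\ol Y,\QQ_\ell)$ has integer coefficients independent of $\ell\neq p$, and its roots have absolute value $q^{i/2}$ \cite{De}. By duality they divide $q^d$.
\item The eigenvalues on $H^i(\ol Y,\QQ_p)$ are those roots which are $p$-adic units \cite[II.5]{Il}, \cite{KM}.
\item The group $H^*(\ol Y,\ZZ_\ell)$ is torsion-free for almost all $\ell$ \cite{Ga}.
\end{itemize}
Lemma \ref{lem:devissage} now gives part 2 and the finite dimension in part 1. Every class is defined over a finite extension of $k$, so $\phi$ has finite order.

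For part 3, let $g(T)\in\ZZ[T]$ be the norm of $b-aT$ from $Z(R)[T]$. If $(a,b)$ is inner, all roots of $g$ have valuation $\leq0$. If it is outer, they all have valuation $>d\,v(q)$. On the other hand, let $\alpha$ be an eigenvalue on $H^i(\ol Y,\QQ_\ell)$ with $i\geq1$. Then $\alpha$ divides $q^d$ and is not a unit, so one of its conjugates has valuation in $(0,d\,v(q)]$. Thus $g(\alpha)\neq0$.

It follows that, for $i\geq 1$, $g(\phi)$ has finite kernel and cokernel on $H^i(\ol Y,\QQ_\ell/\ZZ_\ell)$ for all $\ell$, and is bijective for almost all $\ell$. So $\fib(g(\phi))$ is perfect over $\ZZ$ for the generators of $\mathcal D_d$, hence for $C$. Since $b-aT$ divides $g$ in $Z(R)[T]$, the kernel and cokernel of $b-a\phi$ on $H^*(C)$ are finitely generated. Thus $\fib(b-a\phi\mid C)$ is perfect over $\ZZ$. Its reduction modulo any prime $\ell$ is perfect over $R/\ell$, as $C/\ell$ is. These two properties imply perfectness over $R$ \cite[\S3.2]{Mo}. The same argument applies to $z$, with $g$ a non-zero constant.
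\end{proof}

\section{Proof of the special value theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $C=C(X,F)$, $C_\ell=R\Gamma_c(\ol X,F_\ell)$, $\theta=b-a\phi$ and $\cK=\fib(\theta\mid C)$. By Proposition \ref{prop:perfect}, $\cK$ is perfect. So $\cK\otimes\ZZ_\ell$ is the completion of $\cK$, which is $\fib(\theta\mid C_\ell)$. Hence $\theta$ is invertible on the cone of $C\otimes\QQ_\ell\to(C_\ell)_\QQ$. As $\phi$ has finite order on $H^*(C)_\QQ$ and $a,b$ are central, $\theta$ is semi-simple on that space. For every prime $\ell$ we obtain a decomposition
\begin{equation}\label{eq:decomp}
(C_\ell)_\QQ=(V\otimes\QQ_\ell)\oplus V'_\ell,
\end{equation}
with $\theta$ zero on the first summand and invertible on the second.

Therefore $\xi(F_\ell,T)$ has order $r=-\sum_i(-1)^i\rrank_AV^i$ at $x$. Since $H^i(\cK)_\QQ=V^i\oplus V^{i-1}$, this gives the vanishing order formula. The special value is
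\[
\xi^*(F_\ell,x)=\Nrd(1-x\phi\mid V'_\ell)^{-1}=\Nrd(\theta\mid V'_\ell)^{-1}\,\Nrd(b\mid (C_\ell)_\QQ)\;b^{r}.
\]
Lemma \ref{lem:burns}, applied to $\theta$ and to $b$, gives the following equality of $\ell$-components:
\begin{equation}\label{eq:local}
\delta_\ell\bigl(b^{-r}\xi^*(F_\ell,x)\bigr)=-\chi(\cK)_\ell+\tau_b(F)_\ell .
\end{equation}

Suppose that $(a,b)$ is inner. Then $x$ is a central element of $R_p$, so evaluation at $x$ is a ring homomorphism $R_p\langle T\rangle\to R_p$. By Theorem \ref{thm:trace}, $L^*_X(F,x)/\xi^*(F_p,x)$ lies in $\Nrd K_1(R_p)$. So we may replace $\xi^*$ by $L_X^*$ in \eqref{eq:local} for all $\ell$. This proves part 1.

Suppose that $(a,b)$ is outer. No component of $x$ is a root of unity, so $V=0$. For $\ell\neq p$ we have, with reduced norms taken on $(C_\ell)_\QQ$,
\[
u:=L_X(F,x)/\varepsilon_X(F,x)=\Nrd(\theta)^{-1}\Nrd(a)\Nrd(-\phi).
\]
Since $\phi$ is an automorphism of $C_\ell$, Lemma \ref{lem:burns} gives the identity at $\ell$. At $p$, the element $b$ is topologically nilpotent and $a\phi$ is invertible on $C_p$. So $\chi(\cK)_p=\tau_a(F)_p=0$. Each component of $u$ is a product of factors $(1-x^{-1}/\alpha)^{\pm1}$, where $\alpha$ is an eigenvalue of $\phi$. We have
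\[
x^{-1}/\alpha=a^{-1}\cdot q^{-d}b\cdot q^d/\alpha .
\]
By Proposition \ref{prop:perfect} it follows that $u\in1+q^{-d}b\,\cO_p\subset\cO_p^\times$. Under \eqref{eq:star} this gives $\delta_p(u)=0$, which completes part 2.
\end{proof}

\section{Recurrence for finite cohomology theories}\label{sec:recurrence}

In this section $U$ is a connected variety and $H^*$ is a finite cohomology theory on $U$. A \emph{lattice} is a locally constant sheaf of finite free abelian groups. We write $(-)^\vee$ for the Pontryagin dual.

\begin{lem}\label{lem:represent}
Let $F$ be a lattice on $U$. Let $\pi_1(U)\to\Pi$ be a continuous homomorphism to an abelian pro-$p$ group, and put $\Lambda=\ZZ_p[[\Pi]]$. There is a bounded complex $P$ of finite free $\Lambda$-modules such that
\[
H^i(F\otimes M)\otimes\ZZ_p\simeq H^i\bigl(P\otimes_\Lambda(M\otimes\ZZ_p)\bigr)
\]
for every finite free abelian group $M$ with a discrete action of $\Pi$.
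\end{lem}

\begin{proof}
Let $\mathcal A$ be the category of discrete $p$-primary $\Pi$-modules. It is a locally noetherian Grothendieck category, whose noetherian objects form the category $\mathcal A_0$ of finite modules. Its only simple object is $\FF_p$, with injective hull $\Lambda^\vee$. By \cite[Prop.~2.3]{K2}, the homotopy category $K(\mathrm{Inj}\,\mathcal A)$ of complexes of injectives is compactly generated, and injective resolution identifies $D^b(\mathcal A_0)$ with its compact objects.

The functor $M\mapsto H^0(F\otimes M)$ on $D^b(\mathcal A_0)$ is cohomological, with values in finite $p$-groups. A cohomological functor on the compact objects extends to one which preserves direct sums \cite[\S2]{K1}. By Brown representability, the dual of this extension is represented by a complex of injectives $I$. Together with \cite[Lem.~2.1]{K2} this gives isomorphisms
\begin{equation}\label{eq:rep}
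H^i(F\otimes M)^\vee\simeq H^{-i}\Hom_\Pi(M,I),
\end{equation}
natural in $M\in\mathcal A_0$.

After removing a contractible summand, we may assume that the cycles are essential in each $I^j$ \cite[App.~B]{K2}. They then contain the socle, so $\Hom_\Pi(\FF_p,I)$ has zero differential. By \eqref{eq:rep} the socle of $I^{-i}$ is $H^i(F/p)^\vee$. This is finite for all $i$ and zero for almost all $i$. Each $I^j$ is the injective hull of its socle, so $P=I^\vee$ is a bounded complex of finite free $\Lambda$-modules.

Now \eqref{eq:rep} reads $H^i(F\otimes M)\simeq H^i(P\otimes_\Lambda M)$ for finite $M$. For $M$ as in the statement, apply this to $M/p^m$ and pass to the limit over $m$, using that $H^*(F\otimes M)$ is finitely generated.
\end{proof}

Let $\zeta$ be a primitive $p$-th root of unity. For $f\in\Gamma(U,\cO_U)$, let $\psi_f:\pi_1(U)\to\ZZ/p$ be the character of the Artin--Schreier cover $w^p-w=f$. It is additive in $f$. Let $\cL_f$ be the lattice $\ZZ[\zeta]$ on which $\pi_1(U)$ acts through $\zeta^{\psi_f}$. Thus $\cL_0=\ZZ^{p-1}$.

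The combinatorial step in the next proof is the familiar recurrence of polynomial maps along finite sums.

\begin{prop}[Recurrence]\label{prop:recurrence}
Let $F_1,\dots,F_s$ be lattices on $U$ such that each $H^*(F_j)$ is finite. Let $f_1,f_2,\dots$ be an infinite sequence of functions on $U$. Then there is a non-empty finite set $S$ of indices such that, for $f=\sum_{\nu\in S}f_\nu$,
\[
H^i(F_j\otimes\cL_f)\otimes\ZZ_p\simeq H^i(F_j)^{\oplus(p-1)}\otimes\ZZ_p\qquad\text{for all }i,j.
\]
In particular each $H^*(F_j\otimes\cL_f)$ is finite.
\end{prop}

\begin{proof}
The $\psi_{f_\nu}$ define a homomorphism from $\pi_1(U)$ to $\Pi=\prod_{\nu\geq1}\ZZ/p$. Let $P_j$ be the complex attached to $F_j$ by Lemma \ref{lem:represent}. For a finite set $S$, let $\rho_S:\Lambda\to\ZZ_p[\zeta]$ be the continuous ring homomorphism with $\rho_S(g)=\prod_{\nu\in S}\zeta^{g_\nu}$ for $g\in\Pi$. Let $P_{j,S}$ be the base change of $P_j$ along $\rho_S$, regarded as a complex of free $\ZZ_p$-modules. It suffices to find $S\neq\emptyset$ with $P_{j,S}\simeq P_{j,\emptyset}$ for all $j$.

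Choose $m\geq1$ such that $p^{m-1}$ kills the cohomology of every $P_{j,\emptyset}$, and put $e=m(p-1)$. Expanding $\prod_{\nu\in S}(1+(\zeta^{g_\nu}-1))$ gives
\[
\rho_S=\sum_{J\subset S}\sigma_J ,
\]
where $\sigma_J:\Lambda\to\ZZ_p[\zeta]$ is the continuous linear map with $\sigma_J(g)=\prod_{\nu\in J}(\zeta^{g_\nu}-1)$. We have $\sigma_\emptyset=\rho_\emptyset$, and $\sigma_J\equiv0\bmod p^m$ if $\#J\geq e$.

Choose bases of the $P_j$. Their differentials have finitely many matrix entries. Colour each finite set $J$ by the values of $\sigma_J$ modulo $p^m$ on these entries. There are finitely many colours. By Ramsey's theorem there is an infinite set of indices in which the colour of a subset of size $i<e$ depends only on $i$. Choose $S$ in this set with $\#S=p^m\,e!$. Then $p^m$ divides $\binom{\#S}{i}$ for $1\leq i<e$. So $\rho_S\equiv\rho_\emptyset\bmod p^m$ on all the entries, that is,
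\[
P_{j,S}/p^m=P_{j,\emptyset}/p^m .
\]

A bounded complex of finite free $\ZZ_p$-modules is a direct sum of shifts of $\ZZ_p$ and of complexes $[\ZZ_p\xrightarrow{p^i}\ZZ_p]$. For $i<m$, the number of summands of the second kind in each degree is read off from the elementary divisors of the differentials modulo $p^m$. These summands make up all of $P_{j,\emptyset}$. The two complexes have the same rank, so $P_{j,S}\simeq P_{j,\emptyset}$.
\end{proof}

\section{Proof of the optimality theorem}\label{sec:optimal}

\subsection{Existence, and first reductions}

\begin{proof}[Proof of Theorem \ref{thm:optimal}, part 1]
Write $x=a/b$ with coprime integers $a,b$, and apply Theorem \ref{thm:main} with $R=\ZZ$. If $v(x)\geq0$, take the cohomology of $R\Gamma_{\Wh}(X,F\{a,b\})\oplus C(X,F)/b$ and $c=1$. If $v(x)<-d\,v(q)$, take that of $R\Gamma_{\Wh}(X,F\{a,b\})\oplus C(X,F)/a$ and $c(F)=|\varepsilon_X(F,x)|$. Condition (S1) follows from \eqref{eq:decomp}, and (S2) is the special value formula.

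An isomorphism $F|_{\ol X}\simeq F'|_{\ol X}$ descends to an extension of $k$ of some degree $m$. Then $\phi^m$ has the same eigenvalues for $F$ and $F'$, so $c(F)^m=c(F')^m$. Hence $c$ is geometric.
\end{proof}

For parts 2 and 3, suppose that $H^*$ computes special values at $x$ on $X$. Two operations preserve this assumption, and preserve the property that $c$ is trivial or geometric.
\begin{itemize}
\item If $\pi:U\to X$ is a quasi-finite morphism of varieties, we may pass to the theory $F\mapsto H^*(\pi_!F)$ on $U$.
\item If $U$ is a variety over an extension $k'$ of $k$ of degree $m$, we may replace $(k,x)$ by $(k',x^m)$.
\end{itemize}

For a lattice $F$ on $U$ write $L_U(F,T)=\prod_\alpha(1-\alpha T)^{-m_\alpha}$, with distinct non-zero $\alpha$ and non-zero integers $m_\alpha$. We call the $\alpha$ the \emph{reciprocal roots} of $F$, and $v(\alpha)/v(q)$ the \emph{slope} of $\alpha$. Put
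\[
\mu(F)=-\sum_\alpha m_\alpha\min(0,v(\alpha x)),\qquad
\lambda_n(U,F)=\sum_{\alpha\text{ of slope }n}m_\alpha .
\]
Thus $\mu(F)$ is the Gauss valuation of the rational function $L_U(F,xT)$. If $H^*(F)$ is finite, put $e(F)=\sum_i(-1)^iv(\#H^i(F))$.

For a monic polynomial $h\in\ZZ[z]$ dividing some $z^m-1$, let $N_h$ be the geometrically constant lattice $\ZZ[z]/(h)$ on which $\phi$ acts as $z$. Then
\begin{equation}\label{eq:twist}
L_U(F\otimes N_h,T)=\prod_{h(\eta)=0}L_U(F,\eta T).
\end{equation}

\subsection{The case without correcting factor}

Suppose that $c=1$ and $v(x)<0$. By the reductions we may assume that the theory lives on a smooth, affine, geometrically connected curve $U$.

\begin{lem}\label{lem:mu}
If $F$ is a lattice with $H^*(F)$ finite, then $\mu(F)\geq-v(\#H^*(F))$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:represent} to the constant $\ZZ_p$-extension, so that $\Lambda=\ZZ_p[[z-1]]$ with $z$ the image of $\phi$. Let $r_i$ be the rank of the differential $\partial^i$ of $P$ at $z=1$. The cohomology at $z=1$ is finite. Hence $r_{i-1}+r_i$ is the rank of $P^i$, and $\partial^i$ has a minor $\Delta_i\in\Lambda$ of size $r_i$ with $v(\Delta_i(1))=v(\#H^{i+1}(F))$.

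Let $\eta$ be a root of unity of order $p^j$, with minimal polynomial $h$, and let $j\to\infty$. By Weierstrass preparation, $v(\Delta_i(\eta))$ tends to the least valuation of a coefficient of $\Delta_i$, which is at most $v(\Delta_i(1))$. So for large $j$ the complex $P\otimes_\Lambda\ZZ_p[\eta]$ has finite cohomology, and
\[
v(\#H^*(F\otimes N_h))\leq\deg h\cdot\bigl(v(\#H^*(F))+o(1)\bigr).
\]
On the other hand $v(1-\alpha\eta x)\to\min(0,v(\alpha x))$ for every $\alpha$. By (S2) and \eqref{eq:twist},
\[
e(F\otimes N_h)=\deg h\cdot(\mu(F)+o(1)).
\]
The lemma follows, since $e(F\otimes N_h)\geq-v(\#H^*(F\otimes N_h))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}, part 2]
The eigenvalues on $H^*_c(\ol U,\QQ_\ell)$ form a finite set independent of $\ell\neq p$. By (S1) there is thus a cyclotomic polynomial $h$ with $H^*(N_h)$ finite. Put $w=v(\#H^*(N_h))$.

The zeta function $\sum_mZ_mT^m$ of $U$ is a polynomial divided by $1-qT$, so $v(Z_m)\to\infty$. Choose closed points $y_1,y_2,\dots$ of degrees $m_1<m_2<\cdots$, with $m_1$ so large that:
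\begin{itemize}
\item $v(Z_m)>1$ for all $m\geq m_1$;
\item $U$ has a closed point whose degree is prime to $p$ and less than $m_1$;
\item $\deg h\cdot(1+m_1v(x))<-w$.
\end{itemize}
By the Chinese remainder theorem there is a function $f_\nu$ whose value at $y_\nu$ has non-zero trace to $\FF_p$, and which vanishes at all other points of degree $\leq m_\nu$. Let $f=\sum_{\nu\in S}f_\nu$ be given by Proposition \ref{prop:recurrence} for the lattice $N_h$. By Lemma \ref{lem:mu},
\begin{equation}\label{eq:lower}
\deg h\cdot\mu(\cL_f)=\mu(N_h\otimes\cL_f)\geq-(p-1)w .
\end{equation}

Let $\nu=\min S$ and $m=m_\nu$. The character $\psi_f$ is non-zero on the Frobenius of $y_\nu$, and zero on that of every other point of degree $\leq m$. By the second condition it does not come from $k$. So $L_U(\cL_f,T)$ is the product of the $L$-functions of $p-1$ geometrically non-trivial characters, and these are polynomials.

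By the Euler product, the coefficient of $T^m$ in each of them is $Z_m+\zeta'-1$ for a primitive $p$-th root of unity $\zeta'$. This has valuation $1/(p-1)\leq1$. Hence $\mu(\cL_f)\leq(p-1)(1+m_1v(x))$. By the third condition, this contradicts \eqref{eq:lower}.
\end{proof}

\subsection{The case of a geometric correcting factor}

A geometric factor can absorb $\mu$, so we use $\lambda_n$ instead. We first construct twists which change it.

\begin{lem}\label{lem:pencil}
Let $Y$ be smooth, projective and geometrically connected, of dimension $n\geq1$. After a finite extension of $k$ there are a smooth variety $W$ birational to $Y$ and a proper morphism $t:W\to\Aff^1$ such that $\lambda_0(W,\ZZ)\neq\lambda_0(Y,\ZZ)$.
\end{lem}

\begin{proof}
The invariant $\lambda_0(-,\ZZ)$ is additive on stratifications and unchanged by extension of $k$. On a finite scheme it is the number of geometric points. It vanishes on any product $B\times\Aff^1$, whose reciprocal roots are divisible by $q$.

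Choose hyperplane sections $D_1,\dots,D_n$ of $Y$ with finite, necessarily non-empty, intersection. The indicator function of this intersection is an integral combination of those of the unions of some of the $D_i$. So one such union $D$ has $\lambda_0(D,\ZZ)\neq0$. It is the zero set of a non-zero section $s$ of some $\cO_Y(m)$. By Bertini's theorem there is a section $s'$ of $\cO_Y(2m)$ whose zero scheme is smooth and contains no component of $D$. Put
\[
W=\{s'=t\,s^2\}\subset Y\times\Aff^1,\qquad B=D\cap\{s'=0\}.
\]
Then $W$ is proper over $\Aff^1$. As a set it is the disjoint union of $Y\setminus D$ and $B\times\Aff^1$, and the latter has dimension $<n$. Along $B\times\Aff^1$ the equation has differential $ds'\neq0$, so $W$ is smooth of pure dimension $n$. Finally $\lambda_0(W,\ZZ)=\lambda_0(Y,\ZZ)-\lambda_0(D,\ZZ)$.
\end{proof}

\begin{lem}\label{lem:twists}
Let $Y$, $W$ and $t$ be as above, and let $U$ be a dense open subscheme of both $Y$ and $W$. There are an integer $m_0\geq 0$ and a finite extension $E$ of $\QQ_p$ such that, for every $f\in k[t]$ of degree prime to $p$ and greater than $m_0$:
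\begin{enumerate}
\item $\lambda_n(U,\cL_f)\neq(p-1)\lambda_n(U,\ZZ)$;
\item the reciprocal roots of slope $n$ of $\ZZ$ and of $\cL_f$ on $U$ lie in $E$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with slope $0$ on $W$. By Theorem \ref{thm:trace}, the reciprocal roots of slope $0$ of $\cL_f$, with their multiplicities, are given by the eigenvalues of $\phi$ on $R\Gamma_c(\ol W,\cL_f\otimes\ZZ_p)$. The sheaf $\cL_f/p$ is an iterated extension of $p-1$ copies of $\FF_p$. Comparing Euler characteristics modulo $p$, we get
\[
\lambda_0(W,\cL_f)=(p-1)\lambda_0(W,\ZZ).
\]
For the same reason, these eigenvalues have degree at most $(p-1)\dim H^*_c(\ol W,\FF_p)$ over $\QQ_p$. There are finitely many extensions of $\QQ_p$ of bounded degree. So the eigenvalues lie in a finite extension $E$ independent of $f$. We enlarge $E$ so that it contains the reciprocal roots of $\ZZ$ on $U$.

Fix $\ell\neq p$, and let $m_0$ bound the breaks at $\infty$ of the sheaves $R^jt_*\QQ_\ell$. All breaks of $\cL_f\otimes\QQ_\ell$ at $\infty$ equal $\deg f>m_0$. So $R^jt_*\QQ_\ell\otimes\cL_f$ is totally wild at $\infty$, and its cohomology on $\Aff^1_{\ol k}$ is the same with or without compact support \cite[Chs.~1--2]{Ka}. Since $t$ is proper, it follows that
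\[
H^*_c(\ol W,\cL_f\otimes\QQ_\ell)=H^*(\ol W,\cL_f\otimes\QQ_\ell).
\]
The sheaf $\cL_f\otimes\QQ_\ell$ is self-dual. By Poincaré duality, $m_\alpha=m_{q^n/\alpha}$ for $\cL_f$ on $W$. The same symmetry holds for $\ZZ$ on $Y$.

By Proposition \ref{prop:perfect}, the complements of $U$ in $W$ and in $Y$ contribute no reciprocal root of slope $n$. This proves part 2, and gives
\[
\lambda_n(U,\cL_f)=(p-1)\lambda_0(W,\ZZ),\qquad\lambda_n(U,\ZZ)=\lambda_0(Y,\ZZ).
\]
Part 1 now follows from Lemma \ref{lem:pencil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}, part 3]
Suppose that $v(x)=-n\,v(q)$ with $1\leq n\leq d$, and that $c$ is geometric. Let $Y$ be a smooth projective alteration \cite{dJ} of an integral subvariety of $X$ of dimension $n$. We regard $Y$ as a variety over its field of constants, and extend that field as in Lemma \ref{lem:pencil}. Choose $U$ as in Lemma \ref{lem:twists} and quasi-finite over $X$. By the reductions we may assume that the theory lives on $U$.

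Choose an even integer $m>0$ such that $u^m\equiv1\bmod p^2$ for every unit $u$ of $E$. Put
\[
h_m(z)=\frac{z^{pm}-1}{z^m-1}=\prod_{h_m(\eta)=0}(1-\eta z).
\]
We have $v(h_m(z))=0$ if $v(z)>0$, and $v(h_m(z))=(p-1)m\,v(z)$ if $v(z)<0$. If $z$ is a unit of $E$, then $v(h_m(z))=1$. Let $F$ be $\ZZ$ or one of the lattices $\cL_f$ of Lemma \ref{lem:twists}. Taking $z=\alpha x$, we obtain from \eqref{eq:twist} that
\[
v\bigl(L_U(F\otimes N_{h_m},x)\bigr)=(p-1)m\,\mu(F)-\lambda_n(U,F).
\]
The same formula holds with $pm$ in place of $m$.

Put $N'=N_{h_{pm}}$ and $N''=(N_{h_m})^{\oplus p}$. These lattices are geometrically constant of the same rank, so $c(F\otimes N')=c(F\otimes N'')$. If both $H^*(F\otimes N')$ and $H^*(F\otimes N'')$ are finite, then (S2) gives
\begin{equation}\label{eq:lambda}
e(F\otimes N')-e(F\otimes N'')=(p-1)\lambda_n(U,F).
\end{equation}

We check that $H^*(N')$ and $H^*(N'')$ are finite. Suppose that $\alpha\eta=x^{-1}$, where $\alpha$ is an eigenvalue on $H^i_c(\ol U,\QQ_\ell)$ for some $\ell\neq p$, and $\eta$ is a root of $h_m$ or $h_{pm}$. By Proposition \ref{prop:perfect}, $x^{-1}$ is an integer dividing $q^n$. In view of its valuation it equals $\pm q^n$. Since $|\alpha|\leq q^{i/2}$ \cite{De}, we have $i=2n$, and so $\alpha=q^n$. Then $\eta=\pm1$, which is impossible because $m$ is even. Thus (S1) applies.

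Now apply Proposition \ref{prop:recurrence} to $N'$ and $N''$, and to the sequence of monomials $t^j$ with $j>m_0$ and $p\nmid j$. The resulting polynomial $f$ has degree prime to $p$ and greater than $m_0$. The groups $H^*(\cL_f\otimes N')$ and $H^*(\cL_f\otimes N'')$ are finite, and
\[
e(\cL_f\otimes N')=(p-1)e(N'),\qquad e(\cL_f\otimes N'')=(p-1)e(N'').
\]
By \eqref{eq:lambda} we get $\lambda_n(U,\cL_f)=(p-1)\lambda_n(U,\ZZ)$. This contradicts Lemma \ref{lem:twists}.
\end{proof}

\begin{rmk}
On $\Aff^2$ at $n=1$, even the vanishing order formula is impossible. Let $g$ be a polynomial of degree $m$ prime to $p$, and put $f=g(t_1)-g(t_2)$. By the Künneth formula and duality, $L_{\Aff^2}(\cL_f,T)$ has a pole of order at least $m-1$ at $q^{-1}$. But for any finite theory the rank of $H^i(\cL_f)$ is at most $(p-1)\dim H^i(\FF_p)$, which does not depend on $m$.
\end{rmk}

\section{Special values for $L$-functions of pure motives}\label{sec:motives}

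Let $K$ be a global function field with field of constants $k$. Let $Y_K$ be a smooth projective variety over $K$, and let $M$ be a finitely generated projective $R$-module with a discrete action of $G_K$. For example, $M=R=\ZZ[\mathrm{Gal}(K'/K)]$ gives the motives $h^i(Y_{K'})$ with their Galois action.

Let $U$ be a smooth affine curve with function field $K$. We take it so small that $M$ defines a locally constant sheaf $F$ on $U$, that $Y_K$ extends to a smooth projective morphism $\pi:Y\to U$, and that the sheaves $R^j\pi_*\FF_p$ are locally constant. For every prime $\ell$, including $p$, the sheaf
\[
\cH^j_\ell=F\otimes R^j\pi_*\ZZ_\ell
\]
is then lisse and $R_\ell$-constructible. Fix $i$. The $L$-function of $M\otimes h^i(Y_K)$, without the places outside $U$, is $L(T)=L_U(\cH^i_\ell,T)$ for any $\ell\neq p$.

Let $n\leq0$ and $\theta=1-q^{-n}\phi$. Let $V$ be the kernel of $\theta$ on $H^{i+1}(C(Y,\pi^*F))_\QQ$. It is zero if $n<0$.

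\begin{thm}\label{thm:motive}
There is a perfect complex $\cK$ of $R$-modules with $\cK_\QQ=V[-1]\oplus V[-2]$ and
\[
\cK\otimes\ZZ_\ell\simeq\fib\bigl(\theta\mid R\Gamma_c(\ol U,\cH^i_\ell)\bigr)
\]
for all primes $\ell$, such that
\[
\ord_{t=q^{-n}}L(T)=\sum_j(-1)^j\,j\,\rrank_AH^j(\cK)_\QQ,\qquad
\widehat\delta_R(L^*(q^{-n}))=-\chi(\cK).
\]
\end{thm}

\begin{proof}
We have $H^0_c(\ol U,\cH^j_\ell)=0$, so the Leray spectral sequence gives exact sequences
\[
0\to H^2_c(\ol U,\cH^{i-1}_\ell)\to H^{i+1}_c(\ol Y,\pi^*F_\ell)\to H^1_c(\ol U,\cH^i_\ell)\to0 .
\]
The group $H^2_c(\ol U,\cH^j_\ell)$ vanishes for $\ell=p$. For $\ell\neq p$ it is a quotient of the stalk of $\cH^j_\ell(-1)$ at a fixed closed point. By \cite{De,Ga} it is killed by $Q(\phi)$, for a non-zero $Q\in\ZZ[T]$ independent of $\ell$ whose roots have absolute value $>1$. As $Q$ is coprime to $1-q^{-n}T$, the map $\theta$ is invertible on $(\prod_\ell H^2_c(\ol U,\cH^j_\ell))_\QQ$.

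Put $C=C(Y,\pi^*F)$, and let $\widehat C$ be its profinite completion. By Theorem \ref{thm:main}, $\fib(\theta\mid C)$ is perfect. So $\theta$ is invertible on the cone of $(C\otimes\widehat\ZZ)_\QQ\to\widehat C_\QQ$. Hence $H^{i+1}(\widehat C)_\QQ$ is the direct sum of $V\otimes\widehat\ZZ$ and of a module on which $\theta$ is invertible. By the previous paragraph the same is true of $(\prod_\ell H^1_c(\ol U,\cH^i_\ell))_\QQ$. This gives the analogue of \eqref{eq:decomp}, with $V$ in degree $1$. It also shows that
\[
\widehat\cK:=\prod_\ell\fib\bigl(\theta\mid R\Gamma_c(\ol U,\cH^i_\ell)\bigr)
\quad\text{satisfies}\quad
\widehat\cK_\QQ=(V[-1]\oplus V[-2])\otimes\widehat\ZZ .
\]

Let $\cK$ be the fibre product of $\widehat\cK$ and $V[-1]\oplus V[-2]$ over $\widehat\cK_\QQ$. Then $\cK\otimes\widehat\ZZ=\widehat\cK$, as one checks rationally and modulo each prime. Let $B\subset H^j(\cK)$ be a finitely generated subgroup with torsion quotient. This quotient is the cokernel of $B\otimes\widehat\ZZ\to H^j(\widehat\cK)$, so it is a product over $\ell$ of finitely generated $\ZZ_\ell$-modules. Being torsion, it is finite. Thus $\cK$ is perfect over $\ZZ$, hence over $R$ as in Proposition \ref{prop:perfect}.

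The proof of Theorem \ref{thm:main} now applies with $b=1$, once we know that $L(T)/L_U(\cH^i_p,T)$ is the reduced norm of an element of $K_1(R_p\langle T\rangle)$. Let $\beta\geq1$ bound the $i$-th Betti number of $Y_K$. For a closed point $y$ and $\ell\neq p$ we have, by \cite{KM} and \cite[II.5]{Il},
\[
\det\bigl(1-\phi_yT\mid H^i(Y_{\ol y},\QQ_\ell)\bigr)=\det\bigl(1-\phi_yT\mid H^i(Y_{\ol y},\QQ_p)\bigr)\cdot Q_y(T).
\]
Here $Q_y\in1+T\ZZ_p[T]$ is the factor of positive crystalline slope. These slopes are at least $1/\beta$, so $Q_y\equiv1$ modulo $p^{\lceil\deg y/\beta\rceil}$. Identify each stalk of $F$ with $M$. The product of the operators $Q_y(\phi_yT^{\deg y})^{-1}$, taken in any order, then converges to an automorphism of $M\otimes_RR_p\langle T\rangle$. Its reduced norm is $L(T)/L_U(\cH^i_p,T)$.
\end{proof}

\end{document}
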